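\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Geom}{Geom}
\DeclareMathOperator{\length}{length}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bM}{\mathbf M}
\newcommand{\nil}{\mathfrak n}
\newcommand{\OP}{O_{\mathbb P}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{deftn}[theo]{Definition}

\title{p-Adic Stability Of Long Matrix Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caruso, Roe and Vaccon computed the precision lattice of a product of two $p$-adic matrices. For $n$ random factors, their experiments suggested that lattice methods lose about $\log n$ digits, while coordinate-wise methods lose a number of digits proportional to $n$. We prove both statements. More precisely, we describe, with high probability, the exact set of possible values of the product for every input precision that determines a digit of each leading principal minor. We also find the joint limit law of the losses on these minors, with explicit constants.
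\end{abstract}

\section{Introduction}

Computations with $p$-adic numbers are carried out on approximations, and one needs to know how many digits of the output are determined by the input. The method of Caruso, Roe and Vaccon \cite{CRV14} answers this question when the input is precise enough: the uncertainty is modeled by a lattice, which is then transported by the differential of the computation.

In \cite{CRV15}, they apply this method to linear algebra. Their result on multiplication \cite[Proposition 3.1]{CRV15} describes the precision lattice of a product $AB$ of two integral matrices. Its colength is $\sum_{i,j}\min(\sigma_i(A),\sigma_j(B))$, where the $\sigma_i$ are the valuations of the elementary divisors. For longer products they give experiments, in which the loss on one entry of a product of $n$ random matrices looks logarithmic in $n$ with lattices and linear in $n$ with coordinate-wise tracking. They ask for a precise statement and a proof. Their later papers treat characteristic polynomials \cite{CRV17} and use long products as a test case for software \cite{CRV18}, but to our knowledge the question has remained open.

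Two other lines of work are close to it. Van Peski \cite{VP21} proved a law of large numbers and a central limit theorem for the elementary divisors of long random products, and Shen \cite{Shen} extended these results by studying corners. They describe the product itself and do not address its sensitivity to the factors. Caruso \cite{Car15} proved a logarithmic bound for the loss in the LU factorization of a single random matrix of growing size.

\smallskip

\noindent{\bf Main Results.}
Let $P=M_1\cdots M_n$ be a product of independent Haar distributed integral $d\times d$ matrices, over a local field whose residue field has $q$ elements. This is the model used in the experiments of \cite{CRV15}. We describe $P$ by its unipotent triangular factors $L$, $U$ and its leading principal minors $\Delta_1,\ldots,\Delta_d$, so that $\Delta_1$ is the top left entry.

Our main result is Theorem \ref{th:main}. With probability $1-O(n^{-c})$, if the factors are known at precision $O(\pi^N)$, the set of possible values of $(L,\Delta_1,\ldots,\Delta_d,U)$ is exactly
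\[
(L+\pi^NH^-)\times\prod_{j=1}^d\Delta_j\cdot(1+\pi^{N-\ell_j}\OK)\times(U+\pi^NH^+).
\]
This holds for \emph{every} $N>\max_j\ell_j$. The range is optimal, since $\Delta_j$ cannot be distinguished from $0$ when $N\le\ell_j$. The lattices $H^\pm$ stay bounded in probability. The losses $\ell_j$ are asymptotically independent, and
\begin{equation}\label{eq:theta}
\Prob[\ell_j<m]=e^{-\theta_jnq^{-m}}+O(n^{-c}),\qquad
\theta_j=\frac{t^{d-j}(1-t)(1-t^2)(1-t^j)}{(1-t^{j+1})(1-t^{d-j+1})^2},\quad t=\frac1q.
\end{equation}
In particular, the average loss on an entry is $\log_qn+O(1)$.

Corollary \ref{cor:lattice} is the resulting $n$-factor analogue of \cite[Proposition 3.1]{CRV15}: up to an error bounded in probability, the precision lattice of $P$ has colength
$\sum_{i,j}\min(\sigma_i(P),\sigma_j(P))-d\log_qn$.
Finally, Theorem \ref{th:cw} shows that the coordinate-wise method loses $\gamma n+o(n)$ digits with $\gamma>0$. We give explicit bounds on $\gamma$, but no closed formula.

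\smallskip

\noindent{\bf Organization of the paper.}
Section \ref{sec:poly} studies the precision of a polynomial at a random point. In Section \ref{sec:minors}, we specialize to the minors of a product and compute the constants $\theta_j$. Section \ref{sec:long} contains the main theorem, which is proved by cutting the product into independent blocks. Section \ref{sec:cw} deals with the coordinate-wise method.

\smallskip

\noindent{\bf Notation.}
We fix a complete discrete valuation field $K$ with valuation $\val$, ring of integers $\OK$, uniformizer $\pi$ and residue field $\mathbb F_q$, and we set $t=1/q$. We also fix $d\ge2$. Implied constants, and the constant $c>0$, which may change from line to line, depend only on $q$ and $d$. We write $\OP(1)$ for a family of random variables that is bounded in probability as $n\to\infty$. A variable $X$ has law $\Geom(\alpha)$ if $\Prob[X\ge k]=\alpha^k$ for all integers $k\ge0$.

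A \emph{random} vector or matrix has independent Haar distributed entries in $\OK$. Events of probability zero are ignored. An integral matrix is \emph{primitive} if it has full rank modulo $\pi$. The valuation of a matrix is the least valuation of its entries, and $\sigma_1\le\sigma_2\le\cdots$ denote the valuations of its elementary divisors. We write $\Delta_j(Q)$ for the $j$-th leading principal minor of $Q$, with $\Delta_0=1$. When these minors are nonzero, $Q=L(Q)\,D\,U(Q)$, where $L(Q)$ and $U(Q)$ are lower and upper unipotent and $D$ is diagonal with entries $D_j=\Delta_j/\Delta_{j-1}$. Finally, $\nil^-$ and $\nil^+$ are the lattices of strictly lower and strictly upper triangular matrices in $M_d(\OK)$.

\section{The precision of a polynomial}\label{sec:poly}

The logarithm in our results comes from a bound that holds for all polynomials. We recall it in this section, and refine it for \emph{multi-affine} polynomials, that is, those of degree at most one in each variable.

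\subsection{Lattices and Gauss valuations}

Fix $x\in\OK^\nu$. For a polynomial $F$ in $\nu$ variables over $K$ and an integer $N\ge0$, let $v_N(F)$ be the least valuation of a coefficient of the polynomial $y\mapsto F(x+\pi^Ny)$. By Gauss's lemma, $v_N$ extends to a valuation on rational functions. We also set $v_\infty(F)=\val F(x)$. If $F$ is a polynomial with $F(x)\ne0$, then $v_N(F)$ is nondecreasing in $N$ and equals $v_\infty(F)$ for large $N$.

\begin{deftn}
Let $F$ be a nonconstant polynomial with $F(x)\ne0$. Its \emph{loss} at $x$ is
\[
\ell(F)=\val F(x)-\min_i\val\partial_iF(x).
\]
We say that $F$ is \emph{tame at level $N$} if $v_N(F)=v_\infty(F)$. We say that it is \emph{quasi-linear at level $N$} if the coefficients of degree at least $2$ of $F(x+\pi^Ny)/F(x)$ lie in $\pi\OK$.
\end{deftn}

The differential of $F$ maps $\pi^N\OK^\nu$ onto $F(x)\pi^{N-\ell(F)}\OK$. So $\ell(F)$ is the number of digits of relative precision lost by the lattice method. If $F$ is multi-affine and $N\le\ell(F)$, then $F$ has a zero in $x+\pi^N\OK^\nu$, obtained by subtracting $F(x)/\partial_iF(x)$ from a suitable $x_i$.

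If $F$ is tame at level $N$, then $\ell(F)\le N$ and
\begin{equation}\label{eq:tame}
F(x+\pi^{N+k}y)/F(x)\in1+\pi^k\OK[y]\qquad(k\ge1).
\end{equation}
This polynomial is then invertible in the ring $\OK\langle y\rangle$ of integral power series whose coefficients tend to $0$. To pass from differentials to exact images, we use the following form of Hensel's lemma.

\begin{lem}\label{lem:hensel}
Let $\Psi:\OK^\nu\to\OK^m$ be given by elements of $\OK\langle y\rangle$ whose reductions modulo $\pi$ are linearly independent linear forms. Then $\Psi$ is surjective.
\end{lem}

\begin{proof}
After restricting to a direct summand of rank $m$ and choosing a basis of it, we have $\Psi(y)=y+\pi\Psi_1(y)$ with $\Psi_1$ integral. For each $z\in\OK^m$, the contraction $y\mapsto z-\pi\Psi_1(y)$ has a fixed point.
\end{proof}

\subsection{Random inputs}

From now on $x$ is random. The next proposition is a variant of Oesterl\'e's bound on the number of residue classes meeting a hypersurface \cite{Oes82}, and the idea of the proof is his. We use the Schwartz--Zippel lemma with multiplicities \cite{DKSS}: a nonzero polynomial of degree $k$ over $\mathbb F_q$ vanishes at a uniform point of $\mathbb F_q^\nu$ with average multiplicity at most $k/q$.

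\begin{prop}\label{prop:oesterle}
For every nonconstant polynomial $F$ and every $N\ge0$, we have
\[
\E[v_\infty(F)-v_N(F)]\le q^{-N}\deg F.
\]
In particular, $F$ is tame at level $N$, and so $\ell(F)\le N$, with probability at least $1-q^{-N}\deg F$.
\end{prop}

\begin{proof}
Let $\bar F_N$ be the reduction modulo $\pi$ of $\pi^{-v_N(F)}F(x+\pi^Ny)$. Let $k_N$ be its degree and $m_N$ its order of vanishing at $0$. When $y$ is replaced by $\pi y$, some coefficient of degree $m_N$ acquires valuation $m_N$, and all coefficients of higher degree acquire a larger valuation. Hence $v_{N+1}(F)-v_N(F)\le m_N$ and $k_{N+1}\le m_N$.

Given $x$ modulo $\pi^N$, the polynomial $\bar F_N$ is a uniformly chosen translate of a fixed polynomial. So $\E[m_N]\le\E[k_N]/q$, and by induction $\E[m_N]\le q^{-N-1}\deg F$. Summing over the levels from $N$ on gives the first claim. The second follows from Markov's inequality.
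\end{proof}

\begin{prop}\label{prop:multi}
Let $F$ be a nonconstant multi-affine polynomial in $\nu$ variables and let $m\ge0$.
\begin{enumerate}
\item[(i)] The probability that $F$ is not quasi-linear at level $m$ is $O(\nu^2q^{-1.98m})$.
\item[(ii)] There is a number $\omega(F)$, independent of $m$, such that
\[
\Prob[\ell(F)\ge m]=\omega(F)q^{-m}+O(\nu^2q^{-1.98m}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
If $G$ is multi-affine and $\partial_iG\ne0$, then $G/\partial_iG$ is the sum of $x_i$ and a function of the other variables. Given these variables, its valuation is a negative constant or has law $\Geom(t)$. The conditional expectation of $q^{0.99\val(G/\partial_iG)}$ is therefore at most $\kappa=(1-t)/(1-t^{0.01})$. Differentiating and integrating one variable at a time, we get
$\E[q^{0.99\val(F/\partial_IF)}]\le\kappa^{|I|}$
for every set $I$ of variables with $\partial_IF\ne0$.

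Quasi-linearity fails only if $\val(F/\partial_IF)\ge|I|m$ for some $I$ with $|I|\ge2$. This has probability at most $\sum_{k\ge2}(\kappa\nu q^{-0.99m})^k$. That proves (i) when $\kappa\nu q^{-0.99m}\le1/2$, and (i) is trivial otherwise.

For (ii), fix $x$ modulo $\pi^m$. This fixes the degree $k_m$ of the previous proof. If $k_m=0$, then $\ell(F)<m$. If $k_m=1$, then $\ell(F)=m+v_\infty(F)-v_m(F)\ge m$, and the inequality is strict exactly when $\bar F_m(0)=0$, which has conditional probability $t$. If $k_m\ge2$, then $F$ is not quasi-linear at level $m$. By (i), it follows that
\[
q^{m+1}\Prob[\ell(F)\ge m+1]-q^m\Prob[\ell(F)\ge m]=O(\nu^2q^{-0.98m}).
\]
These differences are summable, which gives (ii).
\end{proof}

\section{Minors of random products}\label{sec:minors}

In this section, $Q=M_1\cdots M_h$ is a product of $h\ge1$ independent random $d\times d$ matrices. By the Cauchy--Binet formula, its minors are multi-affine polynomials in the $hd^2$ entries of the factors. Section \ref{sec:poly} therefore applies to them.

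\subsection{Valuations}

For a rectangular matrix $Z$, let $\delta(Z)$ be the least valuation of a maximal minor. If $Z$ is integral of size $j\times k$ and has rank $j$, we can write $Z=AR$ with $A\in M_j(\OK)$ and $R$ primitive. Then $\delta(Z)=\val\det A$. The pair $(A,R)$ is unique up to the action of $\GL_j(\OK)$, and we always pick it uniformly in its orbit. The following facts are classical in substance (\emph{cf.} \cite{AG00,Eva02}).

\begin{lem}\label{lem:rect}
Let $Z=AR$ be a random $j\times k$ matrix with $j\le k$.
\begin{enumerate}
\item[(i)] $\delta(Z)$ is a sum of independent variables of laws $\Geom(t^i)$, $k-j<i\le k$.
\item[(ii)] $A$ and $R$ are independent, and $A$ has density proportional to $t^{(k-j)\val\det A}$.
\item[(iii)] For every fixed primitive row vector $y$, the law of $-\val(yA^{-1})$ is $\Geom(t^{k-j+1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Given the first $i$ rows of $Z$, the next row has a Haar distributed image in the quotient of $\OK^k$ by their saturated span, which is free of rank $k-i$. Appending this row increases $\delta$ by the valuation of that image. This proves (i).

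The group $\GL_k(\OK)$, acting on the right of $R$, preserves the law of $(A,R)$ and is transitive on primitive matrices. So $A$ and $R$ are independent. The law of $A$ is right invariant under $\GL_j(\OK)$, hence is determined by the law of the lattice $A\OK^j=Z\OK^k$. The columns of $Z$ generate a given lattice $\Lambda\subset\OK^j$ with probability proportional to $[\OK^j:\Lambda]^{-k}$. Comparing with the case $k=j$ gives (ii).

For (iii), right invariance lets us take $y=(0,\ldots,0,1)$. By Cramer's rule, $-\val(yA^{-1})=\val\det A-\delta(A')$, where $A'$ consists of the first $j-1$ columns of $A$. Under the Haar measure, the proof of (i) shows that this difference is independent of $\delta(A')$ and has law $\Geom(t)$. The density in (ii) preserves this independence and changes the law to $\Geom(t^{k-j+1})$.
\end{proof}

Fix $j$, and let $E$ consist of the first $j$ columns of the $d\times d$ identity matrix. Starting from $R_0=E^{\mathsf T}$, define $A_k$ and $R_k$ by the factorizations
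\[
R_{k-1}M_k=A_kR_k\qquad(1\le k\le h).
\]
The left hand sides are independent random $j\times d$ matrices, and we have $\Delta_j(Q)=\det(A_1\cdots A_{h-1})\det(R_{h-1}M_hE)$. Set
\[
\mu_j=\sum_{i=d-j+1}^d\frac1{q^i-1},\qquad \eta=\min_{0<j<d}(\mu_{j-1}+\mu_{j+1}-2\mu_j)>0.
\]
The summands $1/(q^i-1)$ are the Lyapunov exponents found in \cite{VP21}. All $j\times j$ minors of $Q$ have the same law. So Lemma \ref{lem:rect}(i) and Bernstein's inequality give, for each such minor $F$ and all $u\ge0$,
\begin{equation}\label{eq:conc}
\Prob\big[\,|\val F-h\mu_j|\ge u\,\big]=O\big(e^{-c\min(u,\,u^2/h)}\big).
\end{equation}

\subsection{The loss due to one factor}

Let $V_k$ be a primitive $d\times j$ matrix with the same column space over $K$ as $M_{k+1}\cdots M_hE$, with $V_h=E$. Set
\[
Z_k=R_{k-1}M_kV_k,\qquad\Gamma_k=V_kZ_k^{-1},\qquad X_k=-\val\Gamma_k=\sigma_j(Z_k).
\]
The integer $X_k$ does not depend on the choices made, and $0\le X_k\le\val\det Z_k$. As a function of $M_k$, the minor $\Delta_j(Q)$ is a constant multiple of $\det Z_k$. Its logarithmic differential is thus $dM_k\mapsto\tr(\Gamma_kR_{k-1}\,dM_k)$. Since $R_{k-1}$ is primitive, we obtain
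\begin{equation}\label{eq:max}
\ell(\Delta_j(Q))=\max(X_1,\ldots,X_h).
\end{equation}

Assume that $j<d$. Complete the rows of $R_k$ to a matrix $G_k\in\GL_d(\OK)$ depending only on $R_k$, and let $W_k$ consist of the last $d-j$ rows of $G_{k-1}M_k$. The $G_{k-1}M_k$ are independent random matrices. So the $W_k$ are random, and the matrices $A_k$, $R_k$, $W_k$ for $1\le k\le h$ are all independent.

The matrix $M_k\Gamma_k$ has the same column space as $V_{k-1}$ and satisfies $R_{k-1}M_k\Gamma_k=I_j$. It is therefore equal to $V_{k-1}(R_{k-1}V_{k-1})^{-1}$. As $Z_{k-1}=A_{k-1}R_{k-1}V_{k-1}$, we find
\begin{equation}\label{eq:rec}
\Gamma_{k-1}=M_k\Gamma_kA_{k-1}^{-1}=G_{k-1}^{-1}\begin{pmatrix}I_j\\W_k\Gamma_k\end{pmatrix}A_{k-1}^{-1}\qquad(2\le k\le h).
\end{equation}
This recursion starts from the random matrix $Z_h=A_hR_hE$. At each step, $W_k$ and $A_{k-1}$ are independent of everything used before.

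Taking valuations when $j=1$ gives the exact law of the loss on an entry.

\begin{prop}\label{prop:queue}
For $j=1$, the variables in \eqref{eq:max} satisfy
\[
X_{k-1}=\max(0,X_k-g_k)+a_k,
\]
where $X_h$, the $g_k$ and the $a_k$ are independent, of laws $\Geom(t)$, $\Geom(t^{d-1})$ and $\Geom(t^d)$ respectively.
\end{prop}

\begin{proof}
In \eqref{eq:rec}, set $g_k=\val(W_k\Gamma_k)-\val\Gamma_k$ and $a_k=\val A_{k-1}$.
\end{proof}

This is Lindley's recursion \cite{Lin52}. In other words, the loss on an entry is distributed as the longest time spent in the system by one of $h$ consecutive customers of a single server queue. Extreme values of such queues are classical \cite{Igl72}. For $j>1$ the recursion is no longer scalar, but we shall see that it becomes so when the loss is large.

\subsection{Large losses}

\begin{prop}\label{prop:volume}
With $\theta_j$ as in \eqref{eq:theta}, we have $\omega(\Delta_j(Q))=\theta_jh+O(1)$.
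\end{prop}

\begin{proof}
We compute the limit of $q^m\Prob[\max_kX_k\ge m]$ as $m\to\infty$, with $h$ fixed. Choose $T\in\GL_j(\OK)$, depending only on the first $j-1$ columns of $Z_h$, such that
\[
TZ_h=\begin{pmatrix}S&z\\0&\zeta\end{pmatrix},\qquad\text{and set}\quad x=\begin{pmatrix}-S^{-1}z\\1\end{pmatrix}.
\]
The vector $z\in\OK^{j-1}$ and the scalar $\zeta$ are random, and are independent of each other and of $(S,T)$. If $y$ is the last row of $T$, then $Z_h^{-1}-\zeta^{-1}xy$ does not depend on $\zeta$.

We first compute $c_j=\E[q^{-\val x}]$. The number $q^{-\val x}$ is the cardinality of the submodule generated by $z$ in the cokernel of $S$. Hence $-\val x=\val\det S-\delta(S\,|\,z)$. Its conditional law depends only on the elementary divisors of $S$, which are those of a random $j\times(j-1)$ matrix. By Lemma \ref{lem:rect}(ii), we may thus let $S$ have density proportional to $t^{\val\det S}$. This gives $c_j=\E[t^{\delta(Z')}]/\E[t^{\delta(Z'')}]$, where $Z'$ and $Z''$ are random of sizes $(j-1)\times j$ and $(j-1)\times(j-1)$. By Lemma \ref{lem:rect}(i),
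\[
c_j=\prod_{i=2}^j\frac{1-t^i}{1-t^{i+1}}\Big/\prod_{i=1}^{j-1}\frac{1-t^i}{1-t^{i+1}}=\frac{(1-t^2)(1-t^j)}{(1-t)(1-t^{j+1})}.
\]

Assume that $j<d$. By \eqref{eq:rec}, the matrix $\Gamma_k-\zeta^{-1}x_ky_k$ does not depend on $\zeta$, where
\[
x_h=Ex,\quad y_h=y,\quad x_{k-1}=G_{k-1}^{-1}\begin{pmatrix}0\\W_kx_k\end{pmatrix},\quad y_{k-1}=y_kA_{k-1}^{-1}.
\]
Put $\alpha=t^{d-j+1}$ and $\beta=t^{d-j}$. The increments $a_k=\val y_k-\val y_{k-1}$ and $g_k=\val x_{k-1}-\val x_k$ are independent of one another and of $x$. Their laws are $\Geom(\alpha)$, by Lemma \ref{lem:rect}(iii), and $\Geom(\beta)$. Let $Y_h$ be the maximum of the first $h$ positions, starting with $0$, of the random walk with steps $a_h-g_h,\,a_{h-1}-g_{h-1},\ldots$

Condition on everything except $\zeta$. For all large values of $\val\zeta$ we have $\max_kX_k=\val\zeta-\val x+Y_h$. Moreover, \eqref{eq:rec} always gives
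\[
\max_kX_k\le\val\zeta+J,\qquad\text{where }J=\val\det S+\sum_{k<h}\val\det A_k.
\]
So $q^m$ times the conditional probability that $\max_kX_k\ge m$ tends to $q^{-\val x+Y_h}$ and is bounded by $q^J$. This bound is integrable, because $J$ is a sum of independent geometric variables of parameters at most $t^2$. By dominated convergence,
\[
\omega(\Delta_j(Q))=c_j\,\E[q^{Y_h}].
\]

Let $a$ and $g$ be new independent variables of laws $\Geom(\alpha)$ and $\Geom(\beta)$. Then $Y_{h+1}$ has the law of $\max(0,Y_h+a-g)$, and $\E[q^{a-g}]=1$. Hence
\begin{equation}\label{eq:incr}
\E[q^{Y_{h+1}}]-\E[q^{Y_h}]=\E\big[\max(0,1-q^{Y_h+a-g})\big].
\end{equation}
Since $\E[q^{(a-g)/2}]<1$, the walk has negative drift, and the probability that it is positive at some time $\ge h$ is $O(e^{-ch})$. So the law of $Y_h+a$ converges exponentially fast, in total variation, to the unique stationary law of the recursion $X\mapsto\max(0,X-g)+a$ (\emph{cf.} \cite{Lin52}).

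This law is $\Geom(t)$. Indeed, if $X$ has law $\Geom(t)$, the generating function of $\max(0,X-g)$ is $u\mapsto\frac{(1-t)(1-\alpha u)}{(1-\alpha)(1-tu)}$, while that of $a$ is $u\mapsto\frac{1-\alpha}{1-\alpha u}$. Therefore \eqref{eq:incr} is within $O(e^{-ch})$ of
\[
\Prob[g>X]\cdot\big(1-t\,\E[t^g]\big)=\frac{\beta(1-t)}{1-\alpha}\cdot\frac{1-t}{1-\alpha}=\frac{\theta_j}{c_j}.
\]
Summing over $h$ settles the case $j<d$.

If $j=d$, the $X_k=\sigma_d(M_k)$ are independent. The dominated convergence argument with $h=1$ gives $q^m\Prob[X_k\ge m]\to c_d=\theta_d$, so that $\omega(\Delta_d(Q))=\theta_dh$.
\end{proof}

We next show that two different minors rarely have large losses together.

\begin{prop}\label{prop:joint}
For $i\ne j$, the probability that $\ell(\Delta_i(Q))\ge m$ and $\ell(\Delta_j(Q))\ge m$ is $O\big((hq^{-m})^{4/3}\big)$.
\end{prop}

\begin{proof}
Write $X_k^{(i)}$ and $X_k^{(j)}$ for the variables of \eqref{eq:max}. Fix $k$, and let $\mathcal F$ be the event that $X^{(i)}_{k'}\ge m$ for some $k'\le k$. By Proposition \ref{prop:oesterle}, $\Prob[\mathcal F]=O(hq^{-m})$. Since we may sum over $k$ and exchange $i$ and $j$, it suffices to show that
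\[
\Prob[\mathcal F\text{ and }X_k^{(j)}\ge m]=O\big(q^{-m}\,\Prob[\mathcal F]^{1/3}\big).
\]

Choose $G\in\GL_d(\OK)$ whose rows define the same flag as those of $M_1\cdots M_{k-1}$. Choose $G'\in\GL_d(\OK)$ whose columns define the same flag as those of $M_{k+1}\cdots M_h$. Then $W=GM_kG'$ is random and independent of the other factors, and $X_k^{(j)}\le\val\Delta_j(W)$.

Condition on the other factors and on the $\OK$-module spanned by the first $i$ columns of $W$. These data determine $\mathcal F$. They also determine $\delta(W')$, where $W'$ is the top left $j\times i$ block of $W$. We now describe the conditional law of $\val\Delta_j(W)-\delta(W')$.

If $j>i$, it is the law of the valuation of the determinant of a random square matrix of size $j-i$. If $j<i$, we may multiply the first $i$ columns of $W$ by an independent Haar element $T$ of $\GL_i(\OK)$, and we see that it is the law of $\val\Delta_j(T)$. In both cases the value is at least $u$ with probability $O(q^{-u})$. This follows from Lemma \ref{lem:rect}(i) and from the fact that $\GL_i(\OK)$ has positive measure in $M_i(\OK)$.

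The probability to be bounded is therefore $O(q^{-m}\,\E[q^{\delta(W')}\mathbf 1_{\mathcal F}])$. As $W'$ is not square, Lemma \ref{lem:rect}(i) gives $\E[q^{3\delta(W')/2}]<\infty$, and H\"older's inequality concludes.
\end{proof}

\section{Long products}\label{sec:long}

\subsection{The exact precision}

Let $\bM=(M_1,\ldots,M_n)$ be a random point of the standard lattice $\mathcal L_0=M_d(\OK)^n$, and let $P=M_1\cdots M_n$. We regard $L(P)$, $\Delta_j(P)$ and $U(P)$ as functions of $\bM$. Set $\ell_j=\ell(\Delta_j(P))$, and let $H^-$ and $H^+$ be the images of $\mathcal L_0$ under the differentials of $L(P)$ and $U(P)$. Finally, define
\[
\Phi=\big(L(P),\Delta_1(P),\ldots,\Delta_d(P),U(P)\big),\qquad
H=H^-\oplus\bigoplus_{j=1}^d\pi^{-\ell_j}\Delta_j(P)\OK\oplus H^+.
\]

\begin{theo}\label{th:main}
There is $c>0$ for which the following statements hold.
\begin{enumerate}
\item[(a)] Uniformly in the integers $m_1,\ldots,m_d$, and with $\theta_j$ as in \eqref{eq:theta},
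\[
\Prob[\ell_1<m_1,\ldots,\ell_d<m_d]=\exp\Big(-n\sum_{j=1}^d\theta_jq^{-m_j}\Big)+O(n^{-c}).
\]
\item[(b)] Outside an event of probability $O(n^{-c})$, we have $\Phi'(\bM)(\mathcal L_0)=H$ and
\[
\Phi(\bM+\pi^N\mathcal L_0)=\Phi(\bM)+\pi^NH\qquad\text{for all }N>\max_j\ell_j.
\]
Outside the same event, for each $j$, the set of values of $\Delta_j(P)$ on $\bM+\pi^N\mathcal L_0$ equals $\Delta_j(P)(1+\pi^{N-\ell_j}\OK)$ for all $N>\ell_j$, and contains $0$ for all $N\le\ell_j$.
\item[(c)] For every integer $u\ge0$, outside an event of probability $O(e^{-cu}+n^{-c})$, the matrices $L(P)$ and $U(P)$ have valuation at least $-u$, and $\pi^u\nil^\pm\subset H^\pm\subset\pi^{-u}\nil^\pm$.
\end{enumerate}
\end{theo}

In terms of precision, the triangular factors lose $\OP(1)$ digits and each minor loses $\log_qn+\OP(1)$ digits. No algorithm can do better. Using (a) for $m\le2\log_qn$ and Proposition \ref{prop:oesterle} for larger $m$, we also get
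\[
\E[\ell_j]=\sum_{m\ge1}\big(1-e^{-\theta_jnq^{-m}}\big)+o(1)=\log_qn+O(1).
\]
The case $j=1$ is the logarithmic law observed in \cite{CRV15}. Over $\mathbb Z_2$, we have $\theta_1=2/9$ for $d=2$ and $\theta_1=4/49$ for $d=3$. At $n=1000$ the sum is then about $8.1$ and $6.7$. The sample means reported in \cite[Figure 2]{CRV15} are $7.9$ and $7.0$.

\subsection{Cutting a product}

The proof rests on the fact that two parts of a product hardly interact when many factors separate them.

\begin{lem}\label{lem:cross}
Let $A$, $B$, $C$ be $d\times d$ matrices over a field with a discrete valuation $v$. Let $w_i$ denote the least valuation of an $i\times i$ minor, with $w_0=0$. For $0<j<d$,
\[
v\big(\Delta_j(ABC)\Delta_j(B)-\Delta_j(AB)\Delta_j(BC)\big)\ge w_j(A)+w_{j-1}(B)+w_{j+1}(B)+w_j(C).
\]
For $j=d$, the difference on the left vanishes.
\end{lem}

\begin{proof}
Let $\hat A$, $\hat B$, $\hat C$ be the $j$-th exterior powers, and let $o=\{1,\ldots,j\}$. The difference equals
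\[
\sum_{I,J}\hat A_{o,I}\big(\hat B_{I,J}\hat B_{o,o}-\hat B_{I,o}\hat B_{o,J}\big)\hat C_{J,o}.
\]
Each bracket is zero or, up to sign, a $2\times2$ minor of $\hat B$. The Smith form of $B$ shows that the first two elementary divisors of $\hat B$ have valuations $\sigma_1+\cdots+\sigma_j$ and $\sigma_1+\cdots+\sigma_{j-1}+\sigma_{j+1}$, where $\sigma_i=\sigma_i(B)$. Their sum is $w_{j-1}(B)+w_{j+1}(B)$. The case $j=d$ is the multiplicativity of the determinant.
\end{proof}

For $i>j$ we have $L(B)_{i,j}=\Delta_j(AB)/\Delta_j(B)$, where $A$ is the permutation matrix exchanging $i$ and $j$. Lemma \ref{lem:cross} therefore gives
\begin{equation}\label{eq:crossL}
v\big(L(BC)-L(B)\big)\ge\min_{0<j<d}\Big(w_{j-1}(B)+w_{j+1}(B)+w_j(C)-v(\Delta_j(B))-v(\Delta_j(BC))\Big).
\end{equation}

\begin{lem}\label{lem:L}
Let $b$ be a power of $2$ and $B=M_1\cdots M_b$. There are nonnegative integer random variables $\xi$ and $\rho$ with the following properties.
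\begin{enumerate}
\item[(i)] Uniformly in $b$ and $u\ge0$, we have $\Prob[\xi>u]=O(e^{-cu})$ and $\Prob[\rho>u]=O(bq^{-u})$.
\item[(ii)] The Taylor coefficients of degree $k$ of $L(B)$ at $(M_1,\ldots,M_b)$ have valuation at least $-\xi-\max(0,k-2)\rho$.
\item[(iii)] The image $H_B$ of $M_d(\OK)^b$ under the differential of $L(B)$ satisfies
$\pi^{(d-1)\xi}\nil^-\subset H_B\subset\pi^{-\xi}\nil^-$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\in\{0,1,2,4,\ldots,b/2\}$, let $B_m=M_1\cdots M_m$ and let $C_m$ be the product of the next $\max(m,1)$ factors. Then $L(B)-I_d$ is the sum of the functions $F_m=L(B_mC_m)-L(B_m)$.

Let $\rho_m\ge1$ be the least integer such that all nonconstant minors of $B_m$, $C_m$ and $B_mC_m$ are tame at level $\rho_m-1$. Let $\psi_m$ be the right hand side of \eqref{eq:crossL} for the pair $(B_m,C_m)$ and the valuation $\val$. Proposition \ref{prop:oesterle} and \eqref{eq:conc} give
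\[
\Prob[\rho_m>u]=O\big((m+1)q^{-u}\big),\qquad\Prob[\psi_m\le\eta m/2-u]=O\big(e^{-c(m+u)}\big).
\]
Applying \eqref{eq:crossL} with $v=v_{\rho_m}$, we get $v_{\rho_m}(F_m)\ge\psi_m$. By \eqref{eq:tame}, the denominators of $F_m$ at level $\rho_m$ are scalar multiples of units of $\OK\langle y\rangle$. So the Taylor coefficients of degree $k$ of $F_m$ have valuation at least $\psi_m-k\rho_m$.

This proves (ii) with $\rho=\max_m\rho_m$ and $\xi=\max(0,\max_m(2\rho_m-\psi_m))$. If $2\rho_m-\psi_m>u$, then $\psi_m\le(\eta m-u)/2$ or $\rho_m>(\eta m+u)/4$. Summing over $m$ gives (i).

The second inclusion in (iii) follows from (ii). For $Y\in\nil^-$, replacing $M_1$ by $(I_d+\varepsilon Y)M_1$ replaces $L(B)$ by $(I_d+\varepsilon Y)L(B)$. Hence $H_B\supset\nil^-L(B)$. Since $L(B)$ is unipotent of valuation at least $-\xi$, its inverse has valuation at least $-(d-1)\xi$. The first inclusion follows.
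\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

We use long blocks with short margins, as is usual in extreme value theory \cite{Lea83}. We may assume that $n$ is large. Set $N_0=\lceil0.99\log_qn\rceil$ and $s=\lfloor n^{1/4}\rfloor$, and let $b$ be the largest power of $2$ not exceeding $n^{0.6}$.

Write $P=Q_1\cdots Q_s$, where the \emph{block} $Q_r$ is a product of $h_r$ consecutive factors and $|h_r-n/s|\le1$. Let $B_r^-$ and $B_r^+$ be the products of the first $b$ and of the last $b$ factors of $Q_r$. A \emph{segment} is a nonempty product of consecutive factors whose two ends are among the ends of the $B_r^\pm$. There are $O(n^{1/2})$ segments. Finally, set
\[
\ell_{j,r}=\ell(\Delta_j(Q_r)),\qquad\ell'_j=\max_r\ell_{j,r}.
\]

\smallskip

\noindent{\bf The law of the block losses.}
Suppose that $m_j>N_0$ for all $j$, and let $p_r$ be the probability that $\ell_{j,r}\ge m_j$ for some $j$. Note that $h_rq^{-N_0}=O(n^{-0.24})$. Propositions \ref{prop:multi}(ii), \ref{prop:volume} and \ref{prop:joint} give
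\[
p_r=h_r\sum_j\theta_jq^{-m_j}+O(n^{-0.32}),\qquad\text{and so}\quad p_r=O(n^{-0.24}).
\]
The blocks are independent, and $\prod_r(1-p_r)=\exp(-\sum_rp_r)+O(\sum_rp_r^2)$. Hence
\begin{equation}\label{eq:law}
\Prob[\ell'_j<m_j\text{ for all }j]=\exp\Big(-n\sum_j\theta_jq^{-m_j}\Big)+O(n^{-0.07}).
\end{equation}
If some $m_j$ equals $N_0+1$, the probability and the exponential are both $O(n^{-0.07})$. By monotonicity, \eqref{eq:law} therefore holds for all integers $m_j$.

\smallskip

\noindent{\bf A good event.}
Consider the following conditions, for all $j$ and $r$.
\begin{enumerate}
\item[(E1)] Every $j\times j$ minor $F$ of a segment with $h$ factors satisfies $|v_N(F)-h\mu_j|\le2n^{0.55}$ for $N_0\le N\le\infty$.
\item[(E2)] The polynomials $\Delta_j(B_r^\pm)$ and $\Delta_j(B_r^+B_{r+1}^-)$ are tame at level $N_0$.
\item[(E3)] The polynomials $\Delta_j(Q_r)$ are quasi-linear at level $N_0$.
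\item[(E4)] For each $r$, at most one index $j$ satisfies $\ell_{j,r}>N_0$, and none does if $r\in\{1,s\}$.
\item[(E5)] We have $N_0<\ell'_j\le2\log_qn$.
\item[(E6)] The variables of Lemma \ref{lem:L} satisfy $\rho\le N_0$ and $d\xi<N_0$, both for $B_1^-$ and for the transpose of $B_s^+$.
\end{enumerate}
Each of them fails with probability $O(n^{-c})$. For (E1), monotonicity in $N$ shows that it suffices to have $|v_\infty(F)-h\mu_j|\le n^{0.55}$ and $v_\infty(F)-v_{N_0}(F)\le n^{0.55}$. By \eqref{eq:conc}, Proposition \ref{prop:oesterle} and Markov's inequality, the failure probability is $O(n^{0.5+0.01-0.55})$. For (E2), Proposition \ref{prop:oesterle} gives $O(n^{0.25+0.6-0.99})$. For (E3), Proposition \ref{prop:multi}(i) gives $O(n^{0.25+1.5-1.96})$. For (E4), Propositions \ref{prop:joint} and \ref{prop:oesterle} give $O(n^{0.25-0.32}+n^{-0.24})$. Conditions (E5) and (E6) are handled by \eqref{eq:law} and Lemma \ref{lem:L}(i).

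We assume (E1)--(E6) from now on.

\smallskip

\noindent{\bf The minors.}
Let $A$, $B$, $C$ be consecutive segments, where $B$ has $b$ factors. By Lemma \ref{lem:cross} and (E1), for $N_0\le N\le\infty$,
\[
v_N\Big(\frac{\Delta_j(ABC)\Delta_j(B)}{\Delta_j(AB)\Delta_j(BC)}-1\Big)\ge\eta b-12n^{0.55}\ge n^{1/2}.
\]
For $r<s$, write $Q_1\cdots Q_r=AB_r^+$ and $Q_{r+1}=B_{r+1}^-C$. Apply the estimate to the triples $(A,B_r^+,Q_{r+1})$ and $(B_r^+,B_{r+1}^-,C)$. Multiplying over $r$, we obtain the identity of rational functions
\begin{equation}\label{eq:factor}
\Delta_j(P)=\chi\cdot\prod_{r=1}^s\Delta_j(Q_r)\cdot\prod_{r=1}^{s-1}\frac{\Delta_j(B_r^+B_{r+1}^-)}{\Delta_j(B_r^+)\Delta_j(B_{r+1}^-)},
\end{equation}
where $v_N(\chi-1)\ge n^{1/2}$ for $N_0\le N\le\infty$.

Substitute $\bM+\pi^{\ell'_j+1}y$ in \eqref{eq:factor}, and divide each factor by its value at $y=0$. We compute modulo $\pi^2$ for the Gauss valuation. The factor $\chi$ becomes $1$. Since $\ell'_j+1\ge N_0+2$, so does each factor of the last product, by (E2) and \eqref{eq:tame}. By (E3), the factor $\Delta_j(Q_r)$ becomes $1$ plus a linear form in the variables of $Q_r$, of valuation $\ell'_j+1-\ell_{j,r}\ge1$. Writing $f_j$ for the polynomial $\Delta_j(P)$, we get the congruence of polynomials
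\begin{equation}\label{eq:cong}
f_j(\bM+\pi^{\ell'_j+1}y)/f_j(\bM)\equiv1+\pi\lambda_j(y)\pmod{\pi^2}.
\end{equation}
Here $\lambda_j$ is a nonzero linear form over $\mathbb F_q$, which involves only the variables of the blocks with $\ell_{j,r}=\ell'_j$.

The linear term of \eqref{eq:cong} shows that $\ell_j=\ell'_j$. Together with \eqref{eq:law}, this proves (a). Rescaling $y$ in \eqref{eq:cong}, we find that for all $N>\ell_j$,
\begin{equation}\label{eq:congN}
\frac{f_j(\bM+\pi^Ny)-f_j(\bM)}{\pi^{N-\ell_j}f_j(\bM)}\equiv\lambda_j(y)\pmod\pi.
\end{equation}
Lemma \ref{lem:hensel} then gives the set of values of $f_j$ stated in (b). For $N\le\ell_j$, the value $0$ is attained because $f_j$ is multi-affine.

\smallskip

\noindent{\bf The triangular factors.}
Let $B=B_1^-$ and $N_1=1+\max_j\ell_j$. By \eqref{eq:crossL} and (E1), we have $v_{N_1}(L(P)-L(B))\ge n^{1/2}$. By (E2) and \eqref{eq:cong}, the denominators $\Delta_j(B)\Delta_j(P)$ at level $N_1$ are scalar multiples of units of $\OK\langle y\rangle$. So the Taylor coefficients of degree $k$ of $L(P)-L(B)$ have valuation at least $n^{1/2}-kN_1$.

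Now let $N\ge N_1$ and substitute $\bM+\pi^Ny$. The nonconstant coefficients of $L(P)-L(B)$ have valuation at least $N+n^{1/2}-N_1$. By Lemma \ref{lem:L}(ii) and (E6), the coefficients of degree at least $2$ of $L(B)$ have valuation at least $2N-\xi$. Both bounds exceed $N+(d-1)\xi$, by (E5) and (E6). So all these coefficients lie in $\pi^{N+1}H_B$, by Lemma \ref{lem:L}(iii).

Nakayama's lemma now gives $H^-=H_B$. We also have $\val L(P)\ge\min(-\xi,n^{1/2})=-\xi$. Moreover, in a basis of $\pi^NH^-$, the increment of $L(P)$ is given by elements of $\OK\langle y\rangle$ whose reductions are independent linear forms in the variables of $B_1^-$. By transposition, the same statements hold for $U(P)$ and $H^+$, with the variables of $B_s^+$. Statement (c) follows from Lemma \ref{lem:L}(i) and (iii).

\smallskip

\noindent{\bf Conclusion.}
Let $N\ge N_1$, and express $\Phi(\bM+\pi^Ny)-\Phi(\bM)$ in a basis of $\pi^NH$ adapted to the direct sum. By \eqref{eq:congN} and the previous step, its coordinates lie in $\OK\langle y\rangle$ and reduce to linear forms. By (E4) and (E5), the forms $\lambda_1,\ldots,\lambda_d$ involve pairwise disjoint sets of blocks, none of which contains $Q_1$ or $Q_s$. All the reductions are therefore linearly independent. Nakayama's lemma gives $\Phi'(\bM)(\mathcal L_0)=H$, and Lemma \ref{lem:hensel} completes the proof of (b). \qed

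\subsection{The precision lattice of the product}

We now return to the entries of $P$. Let $\mathcal H_n\subset M_d(\OK)$ be the image of $\mathcal L_0$ under the differential of $\bM\mapsto P$. For $n=2$, this is the lattice computed in \cite[Proposition 3.1]{CRV15}. Following \cite{CRV15}, its number of \emph{diffused digits} is its colength in the direct sum of its $d^2$ coordinate projections.

\begin{cor}\label{cor:lattice}
Write $\sigma_i=\sigma_i(P)$. Then
\[
\length\big(M_d(\OK)/\mathcal H_n\big)=\sum_{i,j}\min(\sigma_i,\sigma_j)-d\log_qn+\OP(1),
\]
and the number of diffused digits of $\mathcal H_n$ is
\[
\sum_{i,j}\big(\min(\sigma_i,\sigma_j)-\sigma_1\big)+d(d-1)\log_qn+\OP(1).
\]
\end{cor}

\begin{proof}
Write $P=LDU$. By Theorem \ref{th:main}(c), the matrices $L^{\pm1}$ and $U^{\pm1}$ have valuation $\OP(1)$. By \eqref{eq:conc}, we have $\val D_1<\cdots<\val D_d$ with probability tending to $1$. Hence $\val D_i=\sigma_i+\OP(1)$. The formula
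\[
L^{-1}\,dP\,U^{-1}=(L^{-1}dL)\,D+dD+D\,(dU\,U^{-1})
\]
shows that the linear map $(dL,(d\Delta_j/\Delta_j)_j,dU)\mapsto dP$ has determinant $\pm\prod_{i,j}D_{\min(i,j)}$. By Theorem \ref{th:main}(b) and (c), the colength of $\mathcal H_n$ is thus $\sum_{i,j}\val D_{\min(i,j)}-\sum_j\ell_j+\OP(1)$. Part (a) of the theorem gives the first formula.

The projection of $\mathcal H_n$ to the top left entry is generated by an element of valuation $\val D_1-\ell_1=\sigma_1-\log_qn+\OP(1)$. The same holds for every entry, as one sees by permuting the rows of $M_1$ and the columns of $M_n$. The second formula follows.
\end{proof}

Since $\sigma_i/n\to1/(q^{d+1-i}-1)$ in probability, the number of diffused digits grows linearly with $n$. In the coordinates $\Phi$, Theorem \ref{th:main} shows that it is $\OP(1)$.

\begin{rem}
The change of coordinates is needed in Theorem \ref{th:main}(b). Let $E_{i,j}$ denote the elementary matrices. For $n\ge2$, the matrix $(I_d+\pi^NE_{d,1})P(I_d+\pi^NE_{1,d})$ is a possible value of the product. It lies in $P+\pi^N\mathcal H_n$ only if $\pi^ND_1E_{d,d}\in\mathcal H_n$. Applying the differential of the determinant, we see that this forces $N\ge\val D_d-\val D_1-\ell_d$. So for the entries of $P$ taken together, the lattice description is exact only when $N$ is at least linear in $n$.
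\end{rem}

\begin{rem}
On an entry, the optimal precision is reached by a form of $p$-adic floating point arithmetic (\emph{cf.} \cite{Car17}). Start from $u_0=(1,0,\ldots,0)$. At step $k$, compute $u_{k-1}M_k$ modulo $\pi^N$, and lift the result to a nonzero vector $\pi^{a_k}u_k$ with $u_k$ primitive. Since $u_{k-1}$ is primitive, this vector equals $u_{k-1}M'_k$ for some $M'_k\equiv M_k\pmod{\pi^N}$. The first entry of $\pi^{a_1+\cdots+a_n}u_n$ is thus a value of $\Delta_1(P)$ on $\bM+\pi^N\mathcal L_0$. When Theorem \ref{th:main}(b) applies and $N>\ell_1$, it has at least $N-\ell_1$ correct digits. The cost is $O(nd^2)$ operations on numbers of $N$ digits.
\end{rem}

\section{The coordinate-wise method}\label{sec:cw}

It remains to analyze the standard method, in which the products $P_k=P_{k-1}M_k$ are computed in turn and each entry carries its own precision. A sum is given the least of the absolute precisions of its terms. The product of $x+O(\pi^a)$ and $y+O(\pi^b)$ is given the precision $\min(a+\val y,\,b+\val x,\,a+b)$. If the factors are known at precision $O(\pi^N)$, the precision $p_k(j)$ attached to the entry $(1,j)$ of $P_k$ therefore satisfies $p_1(j)=N$ and
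\begin{equation}\label{eq:cw}
p_k(j)=\min_i\,\min\big(p_{k-1}(i)+\val(M_k)_{i,j},\ N+\val(P_{k-1})_{1,i},\ p_{k-1}(i)+N\big).
\end{equation}
The loss of relative precision on the top left entry is $\ell^{\rm cw}_{n,N}=N-p_n(1)+\val(P_n)_{1,1}$.

\begin{theo}\label{th:cw}
Let $M_1,M_2,\ldots$ be independent random $d\times d$ matrices. There is a constant $\gamma$ such that, almost surely, $\ell^{\rm cw}_{n,N}=\gamma n+o(n)$ uniformly in $N\ge3\log_qn$, and $\ell^{\rm cw}_{n,N}\ge\gamma n-o(n)$ uniformly in $N\ge1$. Moreover,
\[
0<\big(1-t^d-d(1-t)t^{d-1}\big)\frac{q^d}{q^{2d}-1}\le\gamma\le\frac1{q^d-1}-\frac1{q^{d^2}-1}.
\]
In particular, $\gamma\sim q^{-d}$ as $q^d\to\infty$.
\end{theo}

\begin{proof}
Define the weight of a sequence of indices $(i_0,\ldots,i_k)$ to be $\sum_l\val(M_l)_{i_{l-1},i_l}$. Let $\tau_k(j)$ be the least weight of a sequence with $i_0=1$ and $i_k=j$. Then $\val(P_k)_{1,j}\ge\tau_k(j)$. Let $w$ be the largest valuation of an entry of $M_1,\ldots,M_n$. We have $\E[w]=O(\log n)$ and, by the Borel--Cantelli lemma, almost surely $w\le3\log_qn$ for large $n$.

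An induction on \eqref{eq:cw} shows that $p_k(j)\le N+\tau_k(j)$. If $N\ge w$, it also shows that $p_k(j)\ge N-w+\tau_k(j)$ for $k\le n$. Hence
\[
\val(P_n)_{1,1}-\tau_n(1)\le\ell^{\rm cw}_{n,N}\le\val(P_n)_{1,1}-\tau_n(1)+w,
\]
where the upper bound requires $N\ge w$.

By \eqref{eq:conc}, $\val(P_n)_{1,1}/n$ tends almost surely to $\mu_1=1/(q^d-1)$. Let $T_n$ be the least weight of a sequence $(i_0,\ldots,i_n)$ with free ends. This quantity is superadditive under concatenation of the factors, and $\E[T_n]=O(n)$. By Kingman's theorem \cite{Kin68}, $T_n/n$ tends to a constant $\tau$, almost surely and in mean. Setting $\tau_n^*=\min_j\tau_n(j)$, we have $T_n\le\tau_n^*\le\tau_n(1)\le T_n+2w$. The first assertion follows, with $\gamma=\mu_1-\tau$, and we also see that $\tau=\lim\E[\tau_n^*]/n$.

We finally bound the increment $\tau^*_{k+1}-\tau^*_k$. It is at least $\val M_{k+1}$, whose mean is $1/(q^{d^2}-1)$. This gives the upper bound on $\gamma$.

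On the other hand, the increment is at most the least valuation in the rows of $M_{k+1}$ indexed by the minimizers of $\tau_k$. Its conditional mean is thus at most $1/(q^d-1)$, and at most $1/(q^{2d}-1)$ when there are at least two minimizers. The latter case occurs whenever the row of $M_k$ indexed by the first minimizer of $\tau_{k-1}$ contains at least two units. This event has probability $1-t^d-d(1-t)t^{d-1}$, which is positive since $d\ge2$. The lower bound on $\gamma$ follows.
\end{proof}

Theorems \ref{th:main} and \ref{th:cw} together answer the question of \cite[\S3.1]{CRV15}. The leading digit of an entry of $M_1\cdots M_n$ is determined by $\log_qn+\OP(1)$ digits of the input, and by no fewer. The coordinate-wise method needs $\gamma n+o(n)$ digits to find it.

\end{document}
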